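\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rI}{\mathrm I}
\newcommand{\rII}{\mathrm{II}}
\newcommand{\rIII}{\mathrm{III}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[The exact threshold for stable driven McKean--Vlasov SDEs]{Stable driven McKean--Vlasov SDEs with distributional interaction kernel: the exact well-posedness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the regularity threshold for McKean--Vlasov SDEs driven by a non-degenerate $\alpha$-stable noise, $\alpha\in(1,2]$, with a convolution kernel in a Lebesgue--Besov space and an initial law in a Besov space. Above the threshold the equation is strongly well posed in short time. Below it we construct kernels for which there are two strong solutions with bounded Lipschitz drifts. On the threshold itself both behaviors occur, according to the time integrability of the kernel and the Besov indexes of the initial law. The results hold with or without a structure condition on the divergence of the kernel.
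\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Framework}
We consider on $[0,T]$ the $\R^d$-valued equation
\begin{equation}\label{main}
X_t=X_0+\int_0^t\B(\tau,X_\tau)\,d\tau+\W_t,\qquad \B(t)=b(t)\star\rho(t),\quad \rho(t)=\mathrm{Law}(X_t),\quad \rho(0)=\mu .
\end{equation}
Here $\W$ is a symmetric $\alpha$-stable process independent of $X_0$, the kernel $b$ lies in $L^r(B^\beta_{p,q}):=L^r((0,T),B^\beta_{p,q}(\R^d,\R^d))$, and $\mu\in B^{\beta_0}_{p_0,q_0}$. Primes denote conjugate exponents, and we set
\[
\zeta_0=\Big(\beta_0+\frac d{p_0'}\Big)\Big(1\wedge\frac{p_0'}p\Big),\qquad s_0=\zeta_0-\frac dp\qquad(\infty/\infty=1).
\]
Chaudru de Raynal, Jabir and Menozzi \cite{CJM1} proved weak well-posedness for every initial law when
\begin{equation}\label{C0}\tag{\textbf{C0}}
\beta>1-\alpha+\frac\alpha r+\frac dp .
\end{equation}
In \cite{CJM2} they used the regularity of $\mu$ to obtain weak well-posedness in short time under either of the conditions
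\begin{align}
&\beta\in(-1,0],\qquad \beta>1-\alpha+\frac\alpha r+[-\beta-s_0]_+,\label{C1}\tag{\textbf{C1}}\\
&\beta=-1,\qquad \dv b\in L^r(B^{-1}_{p,q}),\qquad 1-\alpha+\frac\alpha r+[1-s_0]_+<0.\label{C2}\tag{\textbf{C2}}
\end{align}
For $\alpha<2$, strong well-posedness required stronger inequalities in both papers.

Several further results are known. For isotropic noise, Hao, R\"ockner and Zhang \cite{HRZ} obtain weak solutions in the scaling subcritical range, without the term $-\beta$ in \eqref{C1}. They too need a stronger condition for strong solutions. That condition was removed by Hao when $p=r=\infty$, as reported in \cite[Section 1.3]{Ye}. Bahrii \cite{Bah} extends \eqref{C2} to $\beta\in(-2,-1)$ for smoother initial laws, and Huang, Ren and Wang \cite{HRW} study uniformly local kernels. At critical scaling, R\"ockner, Zhang and Zhao \cite{RZZ} treat Brownian noise with divergence free kernels in $L^\infty(L^{d,\infty})$, and Ye \cite{Ye} treats drifts dominated by a function in the Lorentz space $L^{r,1}(L^p)$. On the negative side, non-uniqueness is known for some distribution dependent equations by convex integration \cite{Lu}, and for the Keller--Segel system by spectral instability \cite{LP}. Well-posedness is not expected for general supercritical Besov kernels, see \cite[Section 1.3]{AGRT}.

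To our knowledge three questions remained open in the Lebesgue--Besov scale. Is the strong threshold higher than the weak one? What happens when the inequalities become equalities? Are the thresholds necessary? We answer them here.

\smallskip
\noindent\textbf{Organization of the paper.} The results are stated in Section \ref{sec_res} and the method is outlined in Section \ref{sec_strat}. Section \ref{sec_besov} collects the linear tools. Section \ref{sec_FP} contains the density estimates, from which well-posedness is derived in Section \ref{sec_WP}. The counterexamples are built in Section \ref{sec_NU}, and Section \ref{sec_mod} returns to the models of \cite{CJM2}.

\subsection{Main results}\label{sec_res}\

\noindent\textbf{Data.} Let $\beta\in\R$, $p,q\in[1,\infty]$, $r\in(1,\infty]$ and $\delta\in[0,1]$. We assume
\begin{gather}
b\in L^r(B^\beta_{p,q}),\qquad \dv b\in L^r(B^{\beta-1+\delta}_{p,q}),\label{A}\tag{\textbf{A}}\\
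\mu\in\mathcal P(\R^d)\cap B^{\beta_0}_{p_0,q_0},\qquad \beta_0\ge0,\quad 1\le p_0\le p',\quad q_0\in[1,\infty].\label{CI}\tag{\textbf{I}}
\end{gather}
For $\delta=0$ the condition on the divergence is empty, and $\delta=1$ is the structure condition of \eqref{C2}. If $d=1$ it just says that $b\in L^r(B_{p,q}^{\beta+\delta})$, so we take $\delta=0$ in that dimension. The case $p_0>p'$ reduces by interpolation to $p_0=p'$ with the same $\zeta_0$, see \cite[Section 3]{CJM2}. Under \eqref{CI} we have $\zeta_0=\beta_0+d/p_0'$ and $\mu\in B^{s_0}_{p',q_0}$.

\smallskip
\noindent\textbf{Assumption (UE).} Either $\alpha=2$ and $\W$ is a Brownian motion, or $\alpha\in(1,2)$ and $\W$ is symmetric $\alpha$-stable with $\E e^{i\xi\cdot\W_t}=e^{-t\psi(\xi)}$ and $\psi(\xi)\ge c|\xi|^\alpha$. Cylindrical noises are allowed.

\smallskip
\noindent\textbf{Solutions.} In a weak or strong solution of \eqref{main} on $[0,S]$, we require $\B(t)$ to be a bounded continuous function for a.e.\ $t$, with $\int_0^S\|\B(t)\|_\infty dt<\infty$. The solution is \emph{admissible} if, for some $\gamma\in(0,1)$,
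\begin{equation}\label{Ad}
\lim_{h\to0}\ \sup_{I\subset[0,S],\,|I|\le h}\ |I|^{-\frac{1-\gamma}\alpha}\int_I\|\B(t)\|_{C^\gamma}\,dt=0,
\end{equation}
where $I$ runs over intervals. This class does not depend on the indexes in \eqref{A} and \eqref{CI}. It contains every solution with $\B\in L^{\alpha/(\alpha-1)}(C^\gamma)$.

\smallskip
\noindent\textbf{Constraints on the parameters.} The threshold is
\[
\boxed{\ \beta_*=1-\alpha+\frac\alpha r-\min(s_0,\delta)\ }
\]
For $\delta=0$ it reads $\beta_*=1-\alpha+\alpha/r+[d/p-\zeta_0]_+$. We say that \textbf{(C)} holds in each of the following cases:
\begin{itemize}
\item[-] $\beta>\beta_*$;
\item[-] $\beta=\beta_*$ and $r<\infty$;
\item[-] $\beta=\beta_*$, $s_0<\delta$ and $q_0<\infty$.
\end{itemize}
In the second case, if $s_0=\delta\in\{0,1\}$, we also ask that $\mu\in W^{\delta,p'}$, with finite measures in place of $L^1$ when $p'=1$.

\begin{thm}[Strong well-posedness]\label{thmW}
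Assume \eqref{A}, \eqref{CI} and \textup{\textbf{(C)}}. There is $S\in(0,T]$ such that \eqref{main} has an admissible strong solution on $[0,S]$. Every admissible weak solution on $[0,S']$, $S'\le S$, coincides with the strong solution built from its own $(X_0,\W)$.

The law $\rho(t)$ has a $C^\infty$ density for $t\in(0,S]$. If $s_0>-\min(1,\alpha/r')$, then
\begin{equation}\label{est}
\sup_{t\in(0,S]}t^{\nu/\alpha}\|\rho(t)\|_{B^{s_0+\nu}_{p',\infty}}<\infty\qquad\text{for all }\nu\ge0 .
\end{equation}
Finally, if \eqref{C0} holds, or if it holds with equality and $r<\infty$, then every $\mu\in\mathcal P(\R^d)$ is allowed and $S=T$.
\end{thm}

\begin{thm}[Non-uniqueness]\label{thmN}
Assume that $\beta<\beta_*$, or that $\beta=\beta_*$, $r=\infty$ and either $s_0\ge\delta$ or $q_0=\infty$. Then there are $b$ and $\mu$ satisfying \eqref{A} and \eqref{CI} for which \eqref{main} has two strong solutions on $[0,T]$ whose laws differ at all small positive times. More precisely:
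\begin{itemize}
\item[(i)] Outside case \textup{(ii)}, both drifts are bounded and Lipschitz in space, uniformly in time. In particular both solutions are admissible.
\item[(ii)] If $\beta=\beta_*$, $\zeta_0=0$ and $s_0<\delta$, then $X_0=0$ and there is a continuum of solutions, with $\|\B(t)\|_\infty\le Ct^{1/\alpha-1}$ and $\|\nabla\B(t)\|_\infty\le 1/(4t)$.
\end{itemize}
\end{thm}

\noindent\textbf{Some comments about the results.}
\begin{itemize}
\item[$\circ$] Theorem \ref{thmW} contains the two main theorems of \cite{CJM2}. Indeed \eqref{C1} implies $\beta>\beta_*$ with $\delta=0$, and \eqref{C2} is the case $\beta=-1>\beta_*$ with $\delta=1$. The density bound of \cite{CJM2} follows from \eqref{est}. Moreover, a solution in the uniqueness class of that paper satisfies $\|\B(t)\|_{C^\gamma}\le C\|b(t)\|_{B^\beta_{p,q}}t^{-\theta}$ for some $\gamma>0$ and $\theta<1/r'-1/\alpha$, so it is admissible.
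\item[$\circ$] The weak and strong thresholds coincide for every $\alpha\in(1,2]$.
\item[$\circ$] For $\delta=1$ the open range is larger than the known one. Take $\alpha=2$, $p=r=\infty$ and $\beta$ close to $-2$. Then \cite{Bah} needs $\beta_0$ close to $2$ for a classical solution, and close to $3/2$ for a solution with distributional drift. Here $\beta_0>-1-\beta$ is enough, and uniqueness can fail if $\beta_0<-1-\beta$.
\item[$\circ$] No smoothness of $\mu$ removes the positive part in \eqref{C1}. Proposition \ref{propH} gives non-uniqueness from a Schwartz density for a kernel lying in $L^\infty(B^{1-\alpha}_{p,1})$ for all $p$.
\item[$\circ$] Every choice of parameters falls under exactly one of the two theorems. There are three limitations. We do not determine when the additional assumption $\mu\in W^{\delta,p'}$ can be dropped. The solutions in Theorem \ref{thmN}(ii) satisfy \eqref{Ad} only with a bounded quotient in place of a vanishing one. Our counterexamples depend on time, as \eqref{A} permits, and we make no sharpness claim for time independent kernels.
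\end{itemize}

\subsection{Mollified SDE and strategy of the proof}\label{sec_strat}
As in \cite{CJM1,CJM2}, we mollify the kernel and estimate the solution of
\begin{equation}\label{FP}
\partial_t\rho=L\rho-\dv(\B\rho),
\end{equation}
where $L$ is the generator of $\W$. We estimate each dyadic block separately, with time weights in the spirit of Kato \cite{Kato}, and we treat the low frequencies of $\B$ as a transport. No exponent is lost in this way. The drift is then Lipschitz for $t>0$. Lipschitz convolution drifts were also used in \cite{AGRT}, but here the Lipschitz constant need not be integrable at $t=0$. It does satisfy a condition of Nagumo type \cite{Nag}, which replaces the Zvonkin transform.

For Theorem \ref{thmN}(i) we prescribe the drift and then solve for the kernel. We choose $\mu$ with gaps in its spectrum and a small drift $\B$ whose spectrum lies in these gaps. If $\rho$ solves the linear equation \eqref{FP}, then the kernel $\hat b=\hat\B/\hat\rho$ admits both $\rho$ and the free evolution of $\mu$ as solutions. The work consists in bounding $|\hat\rho|$ from below. The perturbation comes down from infinite frequency at $t=0$. Such inverse cascades were used for the Navier--Stokes equations in \cite{CP,CDP} and for linear advection-diffusion in \cite{CL}.

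\section{Notation and reminders on Besov spaces}\label{sec_besov}
We write $\hat f(\xi)=\F f(\xi)=\int e^{-i\xi\cdot x}f(x)dx$ and call the support of $\hat f$ the spectrum of $f$. The symbols $\lesssim$ and $\simeq$ denote inequalities up to constants. Fix a smooth radial $\chi:\R^d\to[0,1]$ with $\chi=1$ on $\{|\xi|\le1\}$ and $\chi=0$ on $\{|\xi|\ge2\}$. Let $S_j=\chi(2^{-j}D)$ for $j\ge0$, $S_j=0$ for $j<0$, and $\Delta_j=S_j-S_{j-1}$. Then $\|f\|_{B^\beta_{p,q}}=\|(2^{j\beta}\|\Delta_jf\|_p)_j\|_{\ell^q}$. We use the Bernstein inequalities and the Besov embeddings freely, see \cite[Chapter 2]{BCD}.

\smallskip
$\bullet$ \emph{Heat kernel.} Let $p_t$ be the density of $\W_t$, $P_tf=p_t\star f$, and $\|f\|_*=\int(1+|x|)|f(x)|dx$. The following bounds are proved in Appendix \ref{app}:
\begin{equation}\label{HK}\tag{\textbf{HK}}
\|\nabla^np_1\|_*<\infty\quad(n\ge0),\qquad \|P_tf\|_*\le C_fe^{-c_ft}\quad\text{if }\hat f\in C_c^\infty(\R^d\setminus\{0\}).
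\end{equation}
Also, if $f\in L^1$ has spectrum in $\{|\xi|\le3\}$, $M\in\R$ and $t(1+|M|)^{\alpha-1}\le1$, then
\begin{equation}\label{Mod}\tag{\textbf{M}}
\big\|e^{t\psi(Me_1)}e^{-iMx_1}P_t(e^{iMx_1}f)-f\big\|_1\lesssim t(1+|M|)^{\alpha-1}\|f\|_1 .
\end{equation}

$\bullet$ \emph{Transport and commutators.} In the rest of this section $\|\cdot\|$ is either the $L^{p'}$ norm or one of the norms
\[
\|f\|_{(R)}=\inf\{\|f_1\|_{p'}+R\|f_2\|_1:\ f=f_1+f_2\}.
\]
The constants do not depend on $R$. By Fatou's lemma, $\|f\|_{(R)}\uparrow\|f\|_{p'}$ as $R\to\infty$. The next two lemmas are variants of standard estimates \cite[Chapters 2 and 3]{BCD}. The first freezes the drift along its flow, as in \cite{CMP}.

\begin{lemma}\label{lemT}
There are $c,\eps_1>0$ with the following property. Let $j\ge0$ and $v\in L^1((0,t),C^1_b)$, with $\int_I\|\nabla v\|_\infty\le\eps_1$ on all intervals of length at most $2^{-j\alpha}$. Let $U\in W^{1,1}((0,t),L^1)$ solve $\partial_\tau U=LU-v\cdot\nabla U+F$ and have spectrum in $\{|\xi|\le2^{j+1}\}$. If this spectrum avoids $\{|\xi|<2^{j-1}\}$, or if $t\le2^{-j\alpha}$, then
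\[
\|U(t)\|\lesssim e^{-c2^{j\alpha}t}\|U(0)\|+\int_0^te^{-c2^{j\alpha}(t-\tau)}\big(\|F\|+\|\nabla v\|_\infty\|U\|\big)d\tau .
\]
\end{lemma}
\begin{proof}
Take $\hat f\in C_c^\infty$ equal to $1$ on $\{1/2\le|\xi|\le2\}$ and vanishing near $0$ in the first case, and equal to $1$ on $\{|\xi|\le2\}$ in the second. Put $K_u=P_u[2^{jd}f(2^j\cdot)]$. By \eqref{HK} and scaling, $\int(1+2^j|x|)|K_u|\lesssim e^{-2c2^{j\alpha}u}$ for $u\le t$ and some $c>0$.

Let $\dot y_\tau=v(\tau,y_\tau)$ with $y_t=x$, and $h(\tau)=(K_{t-\tau}\star U(\tau))(y_\tau)$. Then $h(t)=U(t,x)$ and
\[
|h'(\tau)|=\big|K_{t-\tau}\star[F+(v(y_\tau)-v)\cdot\nabla U]\big|(y_\tau)\le\Big(|K_{t-\tau}|\star|F|+\|\nabla v\|_\infty\big(|\cdot||K_{t-\tau}|\big)\star|\nabla U|\Big)(y_\tau).
\]
Composition with $x\mapsto y_\tau$ multiplies the norm by at most $\exp(d\eps_1(1+2^{j\alpha}(t-\tau)))$. Take $\eps_1=c/d$, use $\|\nabla U\|\lesssim2^j\|U\|$ and integrate in $\tau$.
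\end{proof}

For a bounded continuous vector field $V$ and a finite signed measure $u$, set
\begin{align*}
\rI_j(V,u)&=\sum_{i\le j}2^i\|\Delta_iV\|_\infty\sum_{|k-j|\le3}\|\Delta_ku\|,\\
\rII_j(V,u)&=\sum_{|k-j|\le3}\big(\|\dv\Delta_kV\|_\infty\|S_{k-3}u\|+\|\Delta_kV\|_\infty\|\nabla S_{k-3}u\|\big),\\
\rIII_j(V,u)&=2^j\sum_{k\ge j-5}\ \sum_{|i-k|\le2}\|\Delta_iV\|_\infty\|\Delta_ku\|,
\end{align*}
and $\mathcal E_j=\rI_j+\rII_j+\rIII_j$.

\begin{lemma}\label{lemC}
We have
\begin{align}
\|\Delta_j\dv(Vu)-S_jV\cdot\nabla\Delta_ju\|&\lesssim\mathcal E_j(V,u),\label{com1}\\
2^j\|S_j(Vu)-S_jV\,S_ju\|&\lesssim2^{-j}\|\nabla S_{j+5}V\|_\infty\|\nabla S_{j+5}u\|+\rIII_j(V,u).\label{com2}
\end{align}
\end{lemma}
\begin{proof}
Use Bony's decomposition
\[
Vu=\sum_kS_{k-3}V\Delta_ku+\sum_k\Delta_kV\,S_{k-3}u+\sum_{|i-k|\le2}\Delta_iV\Delta_ku .
\]
After applying $\Delta_j\dv$, the last two sums are bounded by $\rII_j$ and $\rIII_j$. Let $h_j$ be the kernel of $\Delta_j$. The contribution of the first sum, minus $S_jV\cdot\nabla\Delta_ju$, is
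\[
\sum_{|k-j|\le3}\int\nabla h_j(x-y)\cdot\big(S_{k-3}V(y)-S_jV(x)\big)\Delta_ku(y)\,dy .
\]
The bracket is $\lesssim(|x-y|+2^{-j})\sum_{i\le j}2^i\|\Delta_iV\|_\infty$, which gives \eqref{com1}.

Next let $V'=S_{j+5}V$ and $u'=S_{j+5}u$. By spectral supports, $2^j\|S_j(Vu-V'u')\|\lesssim\rIII_j$. If $k_j$ is the kernel of $S_j$ then, as in \cite{CET},
\[
\big(S_j(V'u')-S_jV\,S_ju\big)(x)=\frac12\iint k_j(y)k_j(z)\big(V'(x-y)-V'(x-z)\big)\big(u'(x-y)-u'(x-z)\big)\,dy\,dz .
\]
This gives \eqref{com2}.
\end{proof}

Suppose that $\partial_tu=Lu-\dv(Vu)+f$, that $t\le1$, and that $v=S_jV$ satisfies the assumption of Lemma \ref{lemT}. Then the two lemmas yield
\begin{equation}\label{block}
\|\Delta_ju(t)\|\lesssim e^{-c2^{j\alpha}t}\|\Delta_ju(0)\|+\int_0^te^{-c2^{j\alpha}(t-\tau)}\big(\mathcal E_j(V,u)+\|\Delta_jf\|\big)d\tau .
\end{equation}

\section{Estimates on the Fokker--Planck equation}\label{sec_FP}
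From now on $\|\cdot\|=\|\cdot\|_{p'}$ and $\kappa=\alpha/r'\in(0,2]$. We put
\[
Q_k(u)=2^{-k\delta}\|S_ku\|+2^{-k}\|\nabla S_ku\|,\qquad g(t)=\|b(t)\|_{B^\beta_{p,\infty}}+\|\dv b(t)\|_{B^{\beta-1+\delta}_{p,\infty}} .
\]
Then $\|\Delta_ku\|\lesssim Q_k(u)$, and Young's inequality gives
\begin{gather}
2^k\|\Delta_k(b\star u)\|_\infty+2^{k\delta}\|\dv\Delta_k(b\star u)\|_\infty\lesssim g\,2^{k(1-\beta)}\|\Delta_ku\|,\label{Y1}\\
\rII_j(b\star u,\rho)\lesssim g\sum_{|k-j|\le3}2^{k(1-\beta)}Q_{k-3}(\rho)\|\Delta_ku\|.\label{Y2}
\end{gather}

\begin{lemma}[Reduction to the critical line]\label{lemR}
Under the assumptions of Theorem \ref{thmW} we can change $(r,p,\beta)$, keeping \eqref{A}, and find $s$ such that
\begin{equation}\label{H}\tag{\textbf{H}}
\begin{gathered}
-\min(1,\kappa)<s\le\delta,\qquad\beta=1-\kappa-s,\qquad\sup_k2^{ks}Q_k(\mu)<\infty,\\
\text{and, if }r=\infty,\qquad s<\delta\ \text{ and }\ 2^{ks}Q_k(\mu)\to0 .
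\end{gathered}
\end{equation}
If $s_0>-\min(1,\alpha/r')$, then $p$ is unchanged.
\end{lemma}
\begin{proof}
If $s_0\le-\min(1,\kappa)$, increase $p$ until $s_0\in(-\min(1,\kappa),0)$. This happens before $p=p_0'$, where $s_0=\beta_0\ge0$. By the Besov embedding, \eqref{A} is preserved with the same value of $\beta-\beta_*$.

If now $\beta=\beta_*$, take $s=\min(s_0,\delta)$. If $\beta>\beta_*$, increase $1/r$ slightly, take $s$ slightly below $\min(s_0,\delta)$, and lower $\beta$ to $1-\kappa-s$. The claims on $Q_k(\mu)$ follow from $Q_k(\mu)\lesssim\sum_{i\le k}(2^{-k\delta}+2^{i-k})\|\Delta_i\mu\|$. The only exception is $s_0=s=\delta\in\{0,1\}$, where they follow from $\mu\in W^{\delta,p'}$.
\end{proof}

We assume \eqref{H} until the end of Section \ref{sec_WP}. Note that it gives $\beta<1$. Let $b^n=\mathbf 1_{\{g\le n\}}S_nb$ and $X_0^n=X_0+Z/n$, with $Z$ an independent standard Gaussian vector. The kernel $b^n$ is bounded with all its space derivatives, and satisfies \eqref{Y1} and \eqref{Y2} uniformly in $n$. Hence \eqref{main} with data $(b^n,X_0^n)$ has a unique strong solution $X^n$ on $[0,T]$, with drift $\B^n$ and law $\rho^n$. The associated flow and its inverse have deterministically bounded derivatives of every order. Together with \eqref{FP}, this gives $\rho^n\in C([0,T],W^{m,1})$ for all $m$.

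Given an integer $J\ge0$, we introduce the weights
\[
\lambda_k(t)=1+2^{k\alpha}t,\qquad\omega_k=2^{-ks}\,2^{[J-k]_+\kappa/2},\qquad\sigma_k=2^{k(1-\beta)}\omega_k=2^{k\kappa}\,2^{[J-k]_+\kappa/2}.
\]
The role of $J$ is to discount the low frequencies of $\mu$. Implicit constants will not depend on $J$. We have $\sigma_{k+1}\ge2^{\kappa/2}\sigma_k$ and $\sigma_k\le2^{(k\vee J)\kappa}$. Also $\omega_k\lesssim2^{(j-k)s}\omega_j$ for $k\ge j-5$.

\begin{lemma}[Time integrals]
For $t\le2^{-J\alpha}$, $m\ge2$ and $k\ge j-5$,
\begin{equation}\label{time}
\sigma_k\|\lambda_k^{-m}\|_{L^{r'}(0,t)}\lesssim1,\qquad\int_0^te^{-c2^{j\alpha}(t-\tau)}\sigma_k\lambda_k(\tau)^{-m}g(\tau)\,d\tau\le C_m\lambda_j(t)^{-m}\|g\|_{L^r(0,t)} .
\end{equation}
\end{lemma}
\begin{proof}
The $L^{r'}$ norm of $\lambda_k^{-m}$ is $\lesssim\min(t,2^{-k\alpha})^{1/r'}\le2^{-(k\vee J)\kappa}$, which is the first bound. By H\"older's inequality, it implies the second one when $2^{j\alpha}t\le1$. It also controls the integral over $(0,t/2)$, where the exponential is at most $C_m\lambda_j(t)^{-m}$.

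If $2^{j\alpha}t>1$, then $j>J$. The integral over $(t/2,t)$ is then at most $C_m2^{(k-j)\kappa}(2^{k\alpha}t)^{-m}\|g\|_{L^r(0,t)}$. This suffices because $\kappa\le m\alpha$.
\end{proof}

\begin{lemma}[A priori estimates on the mollified density]\label{lemA}
Let $S\le T\wedge2^{-J\alpha}$, $\eps=\|g\|_{L^r(0,S)}$ and $M_0\ge\sup_kQ_k(\rho^n(0))/\omega_k$. There are $\eps_0,C_0>0$, independent of $n,J,S$, such that if $\eps M_0\le\eps_0$, then
\begin{equation}\label{ap1}
Q_k(\rho^n(t))+\lambda_k(t)^2\|\Delta_k\rho^n(t)\|\le C_0M_0\,\omega_k\qquad(k\ge0,\ t\le S).
\end{equation}
Moreover, let $m\ge2$ and $s'>-1$. If $\eps M_0$ is small enough in terms of $(m,s')$, then
\begin{equation}\label{ap2}
\|\Delta_k\rho^n(t)\|\le C_{m,s'}2^{-ks'}\lambda_k(t)^{-m}\|\rho^n(0)\|_{B^{s'}_{p',\infty}}\qquad(k\ge0,\ t\le S).
\end{equation}
\end{lemma}
\begin{proof}
We drop the index $n$. The functions
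\[
N(t)=\sup_{\tau\le t,\,k}\frac{Q_k(\rho(\tau))}{\omega_k},\qquad Y(t)=\sup_{\tau\le t,\,k}\frac{\lambda_k(\tau)^2\|\Delta_k\rho(\tau)\|}{\omega_k}
\]
are finite and continuous, and $N(0)+Y(0)\lesssim M_0$. Fix $t$ and write $N=N(t)$, $Y=Y(t)$. By \eqref{Y1},
\begin{equation}\label{vb}
\|\nabla S_j\B\|_\infty\lesssim gN\sigma_j,\qquad\|\nabla\dv S_j\B\|_\infty\lesssim gN2^{j(1-\delta)}\sigma_j\qquad\text{on }(0,t).
\end{equation}
If $I\subset(0,S)$ and $|I|\le2^{-j\alpha}$, then $\sigma_j\int_Ig\le\eps$. So Lemma \ref{lemT} applies to $v=S_j\B$ for every $j$, provided $\eps N$ is below a fixed constant $\eps_2$. We assume this in Steps 1--3.

\emph{Step 1: dyadic blocks.} By \eqref{Y1} and \eqref{Y2},
\begin{equation}\label{lin}
\mathcal E_j(\B,\rho)\lesssim gN\sum_{k\ge j-5}2^{j-k}\sigma_k\|\Delta_k\rho\|\lesssim gNY\omega_j\sum_{k\ge j-5}2^{(j-k)(1+s)}\sigma_k\lambda_k^{-2}.
\end{equation}
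Since $s>-1$, \eqref{block} and \eqref{time} give $Y\lesssim M_0+\eps NY$.

\emph{Step 2: $Q_j(\rho(t'))$ for $t'\le t\wedge2^{-j\alpha}$.} Let $U=S_j\rho$, $v=S_j\B$ and $\mathcal R=S_j(\B\rho)-vU$. Then
\[
\partial_\tau U=LU-v\cdot\nabla U-U\dv v-\dv\mathcal R,
\]
and $\mathcal R$ has spectrum in $\{|\xi|\le2^{j+2}\}$. Apply Lemma \ref{lemT} to $U$ and to its first derivatives:
\[
Q_j(\rho(t'))\lesssim Q_j(\rho(0))+\int_0^{t'}\big(\|\nabla v\|_\infty Q_j(\rho)+2^{-j}\|\nabla\dv v\|_\infty\|U\|+2^j\|\mathcal R\|\big)d\tau .
\]
By \eqref{vb} and \eqref{com2}, the integrand is $\lesssim gN^2\sigma_j\omega_j+\rIII_j(\B,\rho)$. Using \eqref{lin} and \eqref{time}, we get $Q_j(\rho(t'))\lesssim(M_0+\eps N(N+Y))\omega_j$.

\emph{Step 3: $Q_j(\rho(t'))$ for $2^{-j\alpha}<t'\le t$.} Let $l$ be the largest integer with $2^{l\alpha}t'\le1$, so that $J\le l<j$. Since $s\le\delta\le1$,
\[
2^{js}Q_j(\rho(t'))\lesssim2^{ls}Q_l(\rho(t'))+\sum_{l<k\le j}2^{ks}\|\Delta_k\rho(t')\|\lesssim Q_l(\rho(t'))/\omega_l+Y .
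\]

\emph{Step 4: conclusion.} We have shown that $N+Y\le CM_0+C\eps(N+Y)^2$ as long as $\eps N\le\eps_2$. By continuity, \eqref{ap1} follows when $\eps M_0$ is small.

For \eqref{ap2}, let $Y'=\sup_{\tau\le S,k}2^{ks'}\lambda_k(\tau)^m\|\Delta_k\rho(\tau)\|$, which is finite. The first inequality in \eqref{lin} is linear in the blocks of $\rho$. So Step 1 also gives $Y'\le C_{m,s'}(\|\rho(0)\|_{B^{s'}_{p',\infty}}+\eps M_0Y')$, and the last term can be absorbed.
\end{proof}

\begin{prop}\label{propFP}
There is $S\in(0,T]$ such that the following bounds hold uniformly in $n$.
\begin{itemize}
\item[(a)] Let $m\ge2$, and let $s'\ge s$ be such that $\mu\in B^{s'}_{p',\infty}$. Then $\|\Delta_k\rho^n(t)\|\le C2^{-ks'}\lambda_k(t)^{-m}$ on $[0,S]$.
\item[(b)] For all $t_0\in[0,S)$ and $\eta>0$, there are $J$, $M$ and $S_1\in(0,2^{-J\alpha}]$ such that $M\|g\|_{L^r(t_0,t_0+S_1)}\le\eta$ and
\[
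Q_k(\rho^n(t_0+t))+\lambda_k(t)^2\|\Delta_k\rho^n(t_0+t)\|\le M\omega_k\qquad(k\ge0,\ t\le S_1).
\]
\end{itemize}
If $r<\infty$ and $s\le-d/p$, we can take $S=T$.
\end{prop}
\begin{proof}
Since $Q_k(\rho^n(0))\le Q_k(\mu)$, we may use $M_0=\sup_kQ_k(\mu)/\omega_k$. The product $\eps M_0$ can be made arbitrarily small. If $r<\infty$, take $J=0$ and a short time. If $r=\infty$, then \eqref{H} gives $M_0\to0$ as $J\to\infty$. One choice with $\eps M_0\le\eps_0$ defines $S$, and further choices give (b) for $t_0=0$.

Let $t_1>0$. By \eqref{ap1}, the functions $\rho^n(t_0)$, $t_0\in[t_1,S]$, are bounded in $B^{s+2\alpha}_{p',\infty}\subset W^{1,p'}$. Thus $Q_k(\rho^n(t_0))\le C2^{-k\delta}$. The previous argument therefore applies to the equation restarted at $t_0$, with $J$ and $S_1$ independent of $n$ and of $t_0\ge t_1$. This proves (b).

The bound (a) holds on an initial interval $[0,2t_1]$ by \eqref{ap2}. For $t\ge2t_1$, apply \eqref{ap2} from time $t-S_1$, with $S_1\le t_1$ small and an exponent $m$ as large as needed.

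Finally, if $s\le-d/p$, then $2^{ks}Q_k$ is bounded on $\mathcal P(\R^d)$ uniformly in $k$, by Bernstein's inequality. For $r<\infty$ we can then restart at any time of $[0,T)$ with $J=0$ and the same $S_1$.
\end{proof}

\section{Well-posedness of the non-linear SDE}\label{sec_WP}
We begin with a pathwise lemma, which will also serve in Section \ref{sec_NU}.

\begin{lemma}\label{lemN}
Let $X^n_t=X_0^n+\int_0^t\B^n(\tau,X^n_\tau)d\tau+\W_t$ on $[0,S]$. Assume that $X_0^n\to X_0$ a.s., and that $\|\B^n(t)\|_\infty\le H(t)$ with $\int_0^tH\le Ct^\theta$ for some $\theta>0$.
\begin{itemize}
\item[(i)] Along a subsequence, $\mathrm{Law}(X^n_t)$ converges weakly for every $t$.
\item[(ii)] Suppose that $\B^n(t)\to\B(t)$ locally uniformly for a.e.\ $t$. Suppose also that $\int_0^t\tau^\theta\|\nabla\B(\tau)\|_\infty d\tau$ is finite for $t=S$ and at most $t^\theta/2$ for small $t$. Then, for every $x$ and every c\`adl\`ag path $w$, the equation $y_t=x+\int_0^t\B(\tau,y_\tau)d\tau+w_t$ has a unique solution $\Phi(x,w)$. The map $\Phi$ is measurable and non-anticipative, and $X^n\to\Phi(X_0,\W)$ uniformly on $[0,S]$, a.s.
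\end{itemize}
\end{lemma}
\begin{proof}
The drift integrals are uniformly bounded and equicontinuous. Their joint laws with $(X_0^n,\W)$ are therefore tight, which gives (i).

For two solutions $y,\tilde y$, the quantity $D=\sup_{t\le t_1}t^{-\theta}|y_t-\tilde y_t|$ is finite. For small $t_1$ it satisfies $D\le D/2$, so $D=0$. Gronwall's lemma gives uniqueness after $t_1$. By the Arzel\`a--Ascoli theorem and uniqueness, the solutions for the drifts $\B\mathbf 1_{\{t>1/n\}}$ converge. Their limit $\Phi$ solves the equation and is measurable and non-anticipative. The same compactness argument gives the convergence of $X^n$.
\end{proof}

\noindent\textbf{Existence.} Let $\gamma_0=1-\kappa/4$ and $\theta=(1-\gamma_0)/\alpha=1/(4r')$. We use \eqref{Y1} and Proposition \ref{propFP}(b) at $t_0=0$, and split the sums at $2^{k\alpha}t=1$. For $t\le S_1$ this gives
\begin{equation}\label{drift}
\|\B^n(t)\|_{C^{\gamma_0}}\lesssim Mg\sum_k2^{-k\kappa/4}\sigma_k\lambda_k^{-2}\lesssim Mg(t)t^{-3\theta},\qquad\|\nabla\B^n(t)\|_\infty\lesssim Mg(t)t^{-4\theta}.
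\end{equation}
By (a), the same bounds hold on $(0,S]$ with a larger constant. H\"older's inequality gives
\begin{equation}\label{hold}
\int_Ig(t)t^{-3\theta}dt\lesssim\|g\|_{L^r(I)}|I|^\theta .
\end{equation}
So Lemma \ref{lemN}(i) applies. The limit $\rho$ inherits the bounds (a) and (b).

For a.e.\ $t$ and each $k$, the function $\Delta_kb^n(t)$ equals $\Delta_kb(t)$ for large $n$, and it is bounded and Lipschitz. Hence $\Delta_k\B^n(t)\to\Delta_kb(t)\star\rho(t)$ locally uniformly. The sum over $k$ is dominated, so $\B^n(t)\to\B(t):=b(t)\star\rho(t)$ locally uniformly, and $\B$ satisfies \eqref{drift}.

Taking $\eta$ small in (b), we see from \eqref{drift} and \eqref{hold} that Lemma \ref{lemN}(ii) applies. Thus $X=\Phi(X_0,\W)$ has marginals $\rho$, and it is a strong solution of \eqref{main}.

This solution is admissible with $\gamma=\gamma_0$. Indeed, the quotient in \eqref{Ad} is $\lesssim\eta$ for $I\subset[0,S_1]$, and it is $O(|I|^{3\theta})$ for $I\subset[S_1/2,S]$. The smoothness of $\rho(t)$ and \eqref{est} follow from (a).

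For the last assertion of Theorem \ref{thmW}, take $\delta=0$ and $(\beta_0,p_0,q_0)=(0,1,\infty)$, which allows every law. Lemma \ref{lemR} then produces $r<\infty$ and $s\le-d/p$, so $S=T$.

\smallskip
\noindent\textbf{Uniqueness.} Let $\tilde X$ be an admissible weak solution on $[0,S']$, with marginals $\tilde\rho$, drift $\tilde\B$ and exponent $\gamma$. It suffices to prove $\tilde\rho=\rho$, since then $\tilde\B=\B$ and Lemma \ref{lemN} identifies $\tilde X$. Both flows of marginals are weakly continuous. So we only need to show that if they agree up to $t_0<S'$, they agree a little longer. We shift time so that $t_0=0$.

Choose $a\in(\max(\gamma,\beta,-s),1)$ and set
\[
\vartheta=\frac{a-\gamma/2}\alpha\in(0,1),\qquad\Omega_k(t)=2^{ka}\lambda_k(t)^{-\vartheta}.
\]
For $t\le1$ we have $\Omega_{k+1}\ge2^{\gamma/2}\Omega_k$ and $\Omega_k\ge1/2$. Let $\eta>0$ be small, and take $J,M,S_1$ from (b). After reducing $S_1$, the function $h=\|\tilde\B\|_{C^\gamma}$ satisfies $\int_Ih\le\eta|I|^{(1-\gamma)/\alpha}$ for all $I\subset[0,S_1]$. Put
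\[
E(u)=\sup_{t\le S_1,\,k}\|\Delta_ku(t)\|/\Omega_k(t).
\]

\emph{Step 1: a linear estimate.} Since $\|\nabla S_j\tilde\B\|_\infty\lesssim2^{j(1-\gamma)}h$, inequality \eqref{block} applies with $V=\tilde\B$. Moreover
\[
(\rI_j+\rII_j)(\tilde\B,u)\lesssim hE(u)2^{j(1-\gamma)}\Omega_j,\qquad\rIII_j(\tilde\B,u)\lesssim hE(u)2^j\sum_{k\ge j-5}2^{-k\gamma}\Omega_k .
\]
The terms of the last sum grow geometrically until $2^{k\alpha}\tau\simeq1$, and decay geometrically afterwards. Therefore
\[
\mathcal E_j(\tilde\B,u)(\tau)\lesssim h(\tau)E(u)2^{j(1-\gamma+a)}\varphi(2^{j\alpha}\tau),\qquad\varphi(x)=x^{-\frac{a-\gamma}\alpha}\mathbf 1_{x\le1}+x^{-\vartheta}\mathbf 1_{x>1}.
\]
In the variable $x=2^{j\alpha}\tau$, the measure $2^{j(1-\gamma)}h(\tau)d\tau$ gives mass at most $\eta\ell^{(1-\gamma)/\alpha}$ to intervals of length $\ell$. Cut $(0,1)$ into dyadic intervals and $(1,\infty)$ into unit intervals. As $a<1$, we obtain
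\begin{equation}\label{lin2}
\int_0^te^{-c2^{j\alpha}(t-\tau)}\mathcal E_j(\tilde\B,u)\,d\tau\lesssim\eta E(u)\Omega_j(t).
\end{equation}

\emph{Step 2: $E(\tilde\rho)<\infty$.} By It\^o's formula, $\tilde\rho$ solves \eqref{FP} with drift $\tilde\B$. Step 1 is also valid for the norm $\|\cdot\|_{(R)}$. The corresponding quantity $E_R(\tilde\rho)$ is finite, because $\|\Delta_k\tilde\rho\|_1\lesssim1$. Since $a>-s$, we have $e^{-c2^{j\alpha}t}\|\Delta_j\rho(0)\|\le C\Omega_j(t)$. Hence $E_R(\tilde\rho)\le C+C\eta E_R(\tilde\rho)$, with constants independent of $R$. We absorb the last term and let $R\to\infty$.

\emph{Step 3: the difference.} Let $u=\tilde\rho-\rho$ and $V=b\star u$. Then $E:=E(u)<\infty$, $u(0)=0$ and
\[
\partial_tu=Lu-\dv(\tilde\B u)-\dv(V\rho).
\]
By \eqref{Y1}, $\|\Delta_kV\|_\infty\lesssim gE2^{k(a-\beta)}$. Since $a>\beta$, the same bound holds for $\|S_kV\|_\infty$. From \eqref{com1}, \eqref{Y2} and (b) we get
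\begin{align*}
\|\Delta_j\dv(V\rho)\|&\lesssim2^j\|S_jV\|_\infty\|\Delta_j\rho\|+\mathcal E_j(V,\rho)\\
&\lesssim gEM\Big(\sigma_j\Omega_j+2^{ja}\sum_{k\ge j-5}2^{(j-k)(1-a)}\sigma_k\lambda_k^{-2}\Big).
\end{align*}
Here $\sigma_j\Omega_j$ is the contribution of $\rII_j$. We integrate it with the first bound in \eqref{time}, using $\Omega_j(\tau)\le\Omega_j(t)\lambda_j(t-\tau)$. We integrate the sum with the second bound in \eqref{time}. The total contribution to \eqref{block} is $\lesssim\eta E\Omega_j(t)$. Together with \eqref{lin2} this gives $E\le C\eta E$, so $E=0$ for small $\eta$. This completes the proof of Theorem \ref{thmW}.\qed

\section{Non-uniqueness at and below the threshold}\label{sec_NU}

\subsection{From a drift to a kernel}\label{sec_scheme}
Let $\mu$ be a probability density. Let $\B$ be bounded and Lipschitz in space, uniformly in time. Let $X$ solve the linear SDE with drift $\B$ and initial law $\mu$, and let $\rho$ be its density. We iterate Duhamel's formula once and use $\|\nabla p_t\|_1\lesssim t^{-1/\alpha}$. This gives
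\begin{equation}\label{born}
\rho(t)=P_t\mu+w(t)+e(t),\qquad w(t)=-\int_0^tP_{t-\tau}\dv\big(\B(\tau)P_\tau\mu\big)d\tau,\qquad\|e(t)\|_1\lesssim\sup_{\tau\le t}\|\B(\tau)\|^2_\infty .
\end{equation}
Suppose that $\hat\mu=0$ and $\hat\rho(t)\ne0$ on the spectrum of $\B(t)$. Define the real kernel $b$ by
\[
\hat b(t)=\hat\B(t)/\hat\rho(t).
\]
Then $b(t)\star\rho(t)=\B(t)$ and $b(t)\star P_t\mu=0$. So \emph{both $X$ and $X_0+\W$ solve \eqref{main}}, and their laws differ whenever $\B(t)\neq0$. The next lemma will bound $b$ and give its measurability in time.

\begin{lemma}\label{lemD}
Let $V$ be a Schwartz function with compact spectrum $\Sigma$. Let $\mathcal K\subset L^1$ be relatively compact, with $\inf_{f\in\mathcal K}\inf_\Sigma|\hat f|>0$. Then $f\mapsto\F^{-1}(\hat V/\hat f)$ is well defined, continuous and bounded from a uniform neighborhood of $\mathcal K$ in $L^1$ into $L^1\cap L^\infty$.
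\end{lemma}
\begin{proof}
Let $f_0\in\overline{\mathcal K}$. Since $\hat f_0$ does not vanish on the compact set $\Sigma$, Wiener's lemma (see \cite{Rud}) gives $g_0\in L^1$ with $\hat f_0\hat g_0=1$ on $\Sigma$. If $\|g_0\|_1\|f-f_0\|_1<1/2$, then $1/\hat f=\hat g_0\sum_n(\hat g_0(\hat f_0-\hat f))^n$ on $\Sigma$, and the series converges in $\F L^1$. Finitely many such balls cover $\overline{\mathcal K}$.
\end{proof}

In the next two subsections $N_k=4^k$. The drift is defined on intervals $I_k$ which accumulate at $0$. We use them only for $k\ge k_0$, with $k_0$ large, and set $\B=b=0$ at later times.

\subsection{Smooth initial law}
\begin{prop}\label{propH}
There are a Schwartz probability density $\mu$ and a kernel $b$ for which the conclusion of Theorem \ref{thmN}\textup{(i)} holds. For all $p$, the kernel belongs to $L^r(B^\beta_{p,1})$ if $\beta<1-\alpha+\alpha/r$, and equality is allowed if $r=\infty$.
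\end{prop}
\begin{proof}
Let $V$ be a real even Schwartz function with $\int V^2=1$, such that $\hat V>0$ on $\{|\xi|<1\}$ and $\hat V=0$ elsewhere. Then $\F(V^3)>0$ on $\{|\xi|\le1\}$. The function
\[
\mu=V^2\Big(1+2\sum_{m\ge2}e^{-m^2}\cos(3N_mx_1)\Big)
\]
is a Schwartz probability density. For $k\ge2$, its Fourier transform vanishes on the closed unit balls centered at $\pm N_ke_1$.

Let $t_k=\sum_{n\ge k}n^2N_n^{-\alpha}\simeq k^2N_k^{-\alpha}$ and $I_k=(t_{k+1},t_k]$. For a constant $\Lambda$ to be chosen, we put on $I_k$
\[
\B(t,x)=2a(t)V(x)\cos(N_kx_1)\,e_1,\qquad a(t)=\exp\big(-k^3+\Lambda N_k^\alpha(t-t_{k+1})\big).
\]
Since $a\le e^{-k^3+\Lambda k^2}$ on $I_k$, the drift is bounded together with all its space derivatives.

Let $t\in I_k$. The function $w(t)$ is a sum of terms with spectrum in balls of radius $3$. Their centers are $(\pm N_n+M)e_1$, with $n\ge k$ and $M\in\{0\}\cup\{\pm3N_m\}_{m\ge2}$. All these centers lie in $16\mathbb Ze_1$. So such a ball meets the unit ball at $N_ke_1$ only if $\pm N_n+M=N_k$. The minus sign is impossible modulo $3$. With the plus sign, $M=-N_k(4^{n-k}-1)$, which forces $(n,M)=(k,0)$ or $(k+1,-3N_k)$.

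We apply \eqref{Mod} twice to each of these two terms, noting that $t_kN_k^{\alpha-1}\to0$. Their sum is
\[
-iN_kZ(t)e^{iN_kx_1}\big(V^3+o(1)\big),
\]
where $o(1)$ is in $L^1$, uniformly on $I_k$, as $k\to\infty$. Here, with $\psi_k=\psi(N_ke_1)$,
\[
Z(t)=\int_{t_{k+1}}^te^{-(t-\tau)\psi_k}a(\tau)\,d\tau+e^{-k^2}\int_{I_{k+1}}e^{-(t-\tau)\psi_k-3^\alpha\tau\psi_k}a(\tau)\,d\tau .
\]

We claim that $Z(t)\gtrsim N_k^{-\alpha}a(t)$. We have $t_k\psi_k\lesssim k^2$. Keeping only the last subinterval of $I_{k+1}$ of length $N_{k+1}^{-\alpha}$, we bound the second term from below by
\[
N_{k+1}^{-\alpha}\exp\big(-C_1k^2-(k+1)^3+\Lambda k^2\big),
\]
where $C_1$ does not depend on $\Lambda$. For $\Lambda=C_1+4$ and large $k$, this exceeds $N_k^{-\alpha}e^{-k^3}$. The claim follows when $t-t_{k+1}\le N_k^{-\alpha}$. Otherwise it follows by restricting the first integral to $(t-N_k^{-\alpha},t)$.

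In particular $\|e(t)\|_1\lesssim e^{-2k^3+2\Lambda k^2}=o(N_kZ(t))$. So, for $|y|\le1$, we have $\hat\rho(t,N_ke_1+y)=-iN_kZ(t)\hat f_t(y)$ with $f_t=V^3+o(1)$ in $L^1$. Lemma \ref{lemD} with $\mathcal K=\{V^3\}$ shows that $b(t)$ is well defined and that
\[
\|b(t)\|_p\lesssim\frac{a(t)}{N_kZ(t)}\lesssim N_k^{\alpha-1}.
\]
Its spectrum lies in $\{|\xi|\simeq N_k\}$, so $\|b(t)\|_{B^\beta_{p,1}}\lesssim N_k^{\beta+\alpha-1}$ on $I_k$. Since $|I_k|=k^2N_k^{-\alpha}$, the stated integrability follows.
\end{proof}

\subsection{Singular initial density}
\begin{prop}\label{propS}
Let $0<\zeta<1$ if $d=1$, and $0<\zeta<d+1$ if $d\ge2$. There are a probability density $\mu\in B^\zeta_{1,\infty}$ and a kernel $b$, divergence free if $d\ge2$, for which the conclusion of Theorem \ref{thmN}\textup{(i)} holds. For all $p$, the kernel belongs to $L^r(B^\beta_{p,1})$ if $\beta<1-\alpha+\alpha/r+d/p-\zeta$, and equality is allowed if $r=\infty$.
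\end{prop}
\begin{proof}
Let $\mathbf e_k=e_2$ if $d\ge2$ and $k$ is odd, and $\mathbf e_k=e_1$ otherwise. Put $\xi_k=N_k\mathbf e_k$.

\emph{Step 1: the initial law.} Let $\Pi\simeq(1+|x|)^{-d-1}$ be the Poisson kernel, $\hat\Pi=e^{-|\xi|}$, and let $G=\sum_{k\ge0}N_k^{d-\zeta}\Pi(N_k\cdot)$. Then $|\nabla^n\hat G|\le C_n|\xi|^{-\zeta-n}$ for $\xi\ne0$, and $\hat G\gtrsim|\xi|^{-\zeta}$ for $|\xi|\ge1$. For $\theta=4^{-l}$ set
\[
H(\xi)=\sum_{k\ge l}\ \sum_{z\in\{\pm\xi_k,\,\pm(\xi_k+\xi_{k+1})\}}\chi\Big(\frac{\xi-z}{5\theta N_k}\Big).
\]
For large $l$ these bumps have disjoint supports. The supports avoid the origin and the balls of radius $5\theta N_k$ centered at $\xi_k-\xi_{k+1}$. Integration by parts gives, with constants independent of $l$,
\[
|\F^{-1}(\hat GH)|\lesssim\sum_{k\ge l}N_k^{-\zeta}(\theta N_k)^d\,\Pi(\theta N_k\cdot)=\theta^\zeta G .
\]
Fix $l$ large. Then $\F^{-1}(\hat G(1-H))$ is positive and integrable, and we normalize it into a density $\mu$.

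The function $\hat\mu$ is real and obeys the same upper bounds as $\hat G$, so $\mu\in B^\zeta_{1,\infty}$. It vanishes within distance $5\theta N_k$ of $\pm\xi_k$ and of $\xi_k+\xi_{k+1}$. It is $\gtrsim N_k^{-\zeta}$ within the same distance of $\xi_k-\xi_{k+1}$.

\emph{Step 2: the drift.} Let $\mathbf n(y)=1$ if $d=1$, and $\mathbf n(y)=(-y_2,y_1,0,\dots,0)$ if $d\ge2$. Let $c_k=1$ for even $k$ and $c_k=i$ for odd $k$. Define $V_k$ by
\[
\hat V_k(y)=c_k\,\chi\Big(\frac{2(y-\mathbf e_k)}\theta\Big)\mathbf n(y)+\bar c_k\,\chi\Big(\frac{2(y+\mathbf e_k)}\theta\Big)\mathbf n(-y).
\]
This field is real, divergence free if $d\ge2$, and depends only on the parity of $k$. For a small $\eta\le1/4$, put
\[
\B(t,x)=\eta^kV_k(N_kx),\qquad t\in I_k=(N_{k+1}^{-\alpha},N_k^{-\alpha}].
\]
This drift is bounded and uniformly Lipschitz, and $\hat\mu=0$ on its spectrum.

Let $t\in I_k$. Write $w(t)=\sum_{n\ge k}w_n$, where $w_n$ is the contribution of $\tau\in I_n$, and set $z_n=\eta^nN_n^{1-\alpha-\zeta}$. For $\tau\in I_n$, \eqref{HK} and $\zeta<d+1$ give $\|\nabla P_\tau\mu\|_\infty\lesssim N_n^{1+d-\zeta}$. If $d=1$, we also have $\|P_\tau\mu\|_\infty\lesssim N_n^{1-\zeta}$. In both cases
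\[
|\dv(\B P_\tau\mu)|\lesssim\eta^nN_n^{1+d-\zeta}(1+N_n|x|)^{-d-2}.
\]
Hence, with a constant independent of $\eta$,
\begin{equation}\label{wn}
\int(1+N_k|x|)|w_n(x)|\,dx\le Cz_n .
\end{equation}

\emph{Step 3: the lower bound.} Let $|\xi-\xi_k|\le\theta N_k$. The second half of $\hat V_{k+1}$ does not contribute to $\hat w_{k+1}(\xi)$, because $\hat\mu$ vanishes near $\xi_k+\xi_{k+1}$. Writing $\xi'=\xi-N_{k+1}y$, we get
\[
\hat w_{k+1}(\xi)=\frac{-ic_{k+1}\eta^{k+1}}{(2\pi)^d}\int_{I_{k+1}}\!\int e^{-(t-\tau)\psi(\xi)-\tau\psi(\xi')}\,\xi\cdot\mathbf n(y)\,\chi\Big(\frac{2(y-\mathbf e_{k+1})}\theta\Big)\hat\mu(\xi')\,dy\,d\tau .
\]
In this integral, $\xi\cdot\mathbf n(y)$ has constant sign and modulus $\simeq N_k$, the exponential is $\simeq1$, and $\hat\mu(\xi')\gtrsim N_k^{-\zeta}$. So $|\hat w_{k+1}(\xi)|\ge cz_{k+1}$, with $c$ independent of $\eta$.

The term $\hat w_k$ may be larger, but it cannot cancel $\hat w_{k+1}$. Indeed $\hat w_n$ takes values in $ic_n\R$, so one of the two is real and the other is purely imaginary. By \eqref{wn}, the terms $n\ge k+2$ add up to at most $C\eta z_{k+1}$. Fix $\eta<4^{1-\alpha-\zeta}$ small enough. Then $|\hat w(t)|\ge cz_{k+1}/2$ on the spectrum of $\B(t)$, and $\|e(t)\|_1\lesssim\eta^{2k}=o(z_{k+1})$.

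\emph{Step 4: the kernel.} By \eqref{wn}, the functions $z_{k+1}^{-1}S_1[N_k^{-d}w(t,\cdot/N_k)]$ are bounded for $\|\cdot\|_*$ and in $W^{1,1}$. They are thus relatively compact in $L^1$. We apply Lemma \ref{lemD} for each parity of $k$. It gives $b(t,x)=\eta^kz_{k+1}^{-1}G_t(N_kx)$, with $G_t$ bounded in $L^1\cap L^\infty$. Hence
\[
\|b(t)\|_{B^\beta_{p,1}}\lesssim N_k^{\beta+\alpha-1+\zeta-d/p}\qquad\text{on }I_k,
\]
and $|I_k|\simeq N_k^{-\alpha}$. Finally $\hat b$ is parallel to $\hat\B$, so $\dv b=0$ if $d\ge2$.
\end{proof}

\subsection{Deterministic initial condition}
A Dirac mass has no spectral gap, so the scheme of Section \ref{sec_scheme} does not apply. We use an explicit kernel and a shooting argument instead.

\begin{prop}\label{propD}
There is a kernel $b$, lying in $L^\infty(B^{1-\alpha+d/p}_{p,1})$ for all $p$ and divergence free if $d\ge2$, for which the conclusion of Theorem \ref{thmN}\textup{(ii)} holds.
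\end{prop}
\begin{proof}
We first take $K$ large, and then $R$ large in terms of $K$. The constants $C_K$ and $O_K$ may depend on $K$, but not on $R$ or on the variables $k,n,z$ below. The symbol $o(\cdot)$ refers to $K\to\infty$ and is uniform in $k,n,z$.

\emph{Step 1: the kernel.} Set
\[
\epsilon=K^{-\frac{1+\alpha}2},\quad D=\epsilon K^\alpha=K^{\frac{\alpha-1}2},\quad\varrho=e^{-K},\quad t_k=T(1+\epsilon)^{-k},\quad I_k=(t_{k+1},t_k],\quad N_k=Kt_k^{-1/\alpha}.
\]
Let $\xi_k=N_k$ if $d=1$, and $\xi_k=N_k(e_1+(-1)^k\epsilon e_2)$ if $d\ge2$. Put $\psi_k=\psi(\xi_k)$, so that $|I_k|\psi_k\simeq D$.

Define $\mathbf n_k$ by $\mathbf n_k\cdot\xi_{k-1}=\psi_{k-1}$. If $d\ge2$, we also require that $\mathbf n_k\in\mathrm{span}(e_1,e_2)$ and $\mathbf n_k\cdot\xi_k=0$. Then $|\mathbf n_k|\lesssim N_k^{\alpha-1}/\epsilon$. The number $\nu_k=\mathbf n_k\cdot\xi_k$ is $0$ if $d\ge2$, and is $\simeq\psi_k$ if $d=1$.

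On $I_k$, let $h$ solve $h'=-\psi_kh+2\nu_k$ with initial value $1$ at $t_{k+1}$. Then $h\ge e^{-CD}$ and $\nu_k/h\lesssim\psi_k$. Put
\[
b^\infty(t,x)=-\frac4{h(t)}\sin(\xi_k\cdot x)\,\mathbf n_k,\qquad t\in I_k .
\]
We now localize this kernel. Let $\Theta$ be a real even Schwartz function with $\Theta(0)=1$ and spectrum in the unit ball, and let $\Theta_t=\Theta(\cdot/(Rt^{1/\alpha}))$. If $d=1$, set $b=\Theta_tb^\infty$. If $d\ge2$, write $b^\infty=\nabla^\perp\Psi$, where $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$ and $\Psi(t)$ is a multiple of $\cos(\xi_k\cdot x)$, and set $b=\nabla^\perp(\Theta_t\Psi)$.

The kernel $b(t)$ is odd and has spectrum in $\{|\xi|\simeq Kt^{-1/\alpha}\}$. It satisfies $\|b(t)\|_p\le C_{K,R}\,t^{(1-\alpha+d/p)/\alpha}$. So $b$ lies in the required spaces. Furthermore
\begin{equation}\label{cut}
|b(t,x)|\le C_Kt^{1/\alpha-1},\qquad|(b-b^\infty)(t,x)|\le C_KR^{-1}t^{1/\alpha-1}(1+t^{-1/\alpha}|x|).
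\end{equation}

\emph{Step 2: a controlled equation.} Let $n\ge1$ and $z=(z_0,\dots,z_n)\in[-\varrho,\varrho]^{n+1}$. Take $X=\W$ on $[0,t_{n+1}]$. Then solve, successively on $I_n,\dots,I_0$, the McKean--Vlasov equation whose drift on $I_k$ is
\[
b(t)\star\rho(t)+u(t)b^\infty(t),\qquad u(t)=e^{-(t-t_{k+1})\psi_k}(z_k-m_k),\qquad m_k=\hat\rho(t_{k+1},\xi_k).
\]
The coefficients are bounded and Lipschitz. So the solution is unique, depends continuously on $z$, and has even laws. The drift is at most $C_Kt^{1/\alpha-1}$, whence $\E|X_t|\le C_Kt^{1/\alpha}$.

On $I_k$ put $v(t)=(\hat\rho(t,\xi_k)+u(t))/h(t)$. Its initial value at $t_{k+1}$ is $z_k$. The drift equals
\[
-4v(t)\sin(\xi_k\cdot x)\mathbf n_k+(b-b^\infty)(t)\star\rho(t).
\]
It\^o's formula and \eqref{cut} give, on $I_k$,
\begin{equation}\label{four}
\partial_t\hat\rho(\xi)=-\psi(\xi)\hat\rho(\xi)+2v\,(\mathbf n_k\cdot\xi)\big[\hat\rho(\xi-\xi_k)-\hat\rho(\xi+\xi_k)\big]+O_K\big(R^{-1}|\xi|t^{1/\alpha-1}\big).
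\end{equation}
Taking $\xi=\xi_k$ and using the equation for $h$, we find
\begin{equation}\label{vode}
v'=-\frac{2\nu_k}h\hat\rho(2\xi_k)\,v+O_K\big((Rt)^{-1}\big).
\end{equation}
Since $|\hat\rho|\le1$, this gives $|v|\le2\varrho e^{CD}$ for large $R$. As $D\le\sqrt K$, it follows that $\E|X_t-\W_t|\le e^{-K/2}t^{1/\alpha}$. Consequently
\begin{equation}\label{close}
|\hat\rho(t,\xi)-e^{-t\psi(\xi)}|\le e^{-K/2}|\xi|t^{1/\alpha}.
\end{equation}
In particular $|\hat\rho(2\xi_k)|\le e^{-K/3}$ on $I_k$. Going back to \eqref{vode}, we obtain $v=z_k+o(\varrho)$ on $I_k$.

\emph{Step 3: shooting.} Let $0\le k<n$. We compute $m_k$ by Duhamel's formula, applying \eqref{four} at $\xi=\xi_k$ on the earlier intervals.
\begin{itemize}
\item[-] The free term is $e^{-t_{k+1}\psi_k}\le e^{-cK^\alpha}=o(\varrho)$. The error term is $O_K(1/R)$.
\item[-] The times before $t_{k+2}$ contribute at most $C\varrho\,\epsilon^{-1}K^\alpha e^{-cD}=o(\varrho)$.
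\item[-] On $I_{k+1}$ we have $\mathbf n_{k+1}\cdot\xi_k=\psi_k$ and $t^{1/\alpha}|\xi_k-\xi_{k+1}|\lesssim\epsilon K\to0$. So, by \eqref{close}, the bracket in \eqref{four} is $1+o(1)$.
\end{itemize}
Since $|I_{k+1}|\psi_k\to\infty$, we conclude that
\[
m_k=2z_{k+1}+o(\varrho).
\]
Fix $z_0\in[-\varrho,\varrho]$ and consider the continuous map
\[
(z_1,\dots,z_n)\longmapsto\big(z_{k+1}+\tfrac12(z_k-m_k)\big)_{0\le k<n}.
\]
Its components are $z_k/2+o(\varrho)$, so it sends $[-\varrho,\varrho]^n$ into itself. At a Brouwer fixed point we have $m_k=z_k$ for all $k<n$, that is, $u=0$ on $(t_n,T]$. Let $X^n$, $\rho^n$, $\B^n$ be the corresponding process, law and drift.

\emph{Step 4: the limit.} For $t>t_n$ we have $\B^n=b\star\rho^n$. Since $\E|X^n_t|\le C_Kt^{1/\alpha}$, the gradient of $b\star\rho^n-\Theta_t\,(b^\infty\star\rho^n)$ is $O_K((Rt)^{-1})$ uniformly in space. Hence
\[
t\|\nabla\B^n(t)\|_\infty\le C\varrho\,\epsilon^{-1}K^\alpha+O_K(1/R)\le1/4 .
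\]
By Lemma \ref{lemN}(i), $\rho^n(t)\to\rho(t)$ along a subsequence. Then $\B^n(t)\to b(t)\star\rho(t)$ locally uniformly. Lemma \ref{lemN}(ii) applies with $\theta=1/\alpha$. It gives a strong solution of \eqref{main} with $X_0=0$, the stated bounds on the drift, and $\hat\rho(t_1,\xi_0)=z_0$.

Different values of $z_0$ give different laws at time $t_1$. The laws then differ at every $t\in(0,t_1]$, because $b$ is bounded and Lipschitz on $[t,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmN}]
Suppose first that $s_0\ge\delta$. Then $\beta+\delta\le1-\alpha+\alpha/r$, with equality only if $r=\infty$. The kernel of Proposition \ref{propH} lies in $L^r(B^{\beta+\delta}_{p,1})$, so \eqref{A} holds.

Suppose now that $s_0<\delta$. Then $\beta_*=1-\alpha+\alpha/r+d/p-\zeta_0$ and $\zeta_0<d+\delta$. Recall that $\delta=0$ if $d=1$. There are three cases.
\begin{itemize}
\item[-] If $\beta<\beta_*$, use Proposition \ref{propS} with $\zeta$ slightly larger than $\zeta_0$. Then $B^\zeta_{1,\infty}\subset B^{\beta_0}_{p_0,1}$.
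\item[-] If $\beta=\beta_*$ and $\zeta_0>0$, then $r=q_0=\infty$. Use Proposition \ref{propS} with $\zeta=\zeta_0$, and $B^{\zeta_0}_{1,\infty}\subset B^{\beta_0}_{p_0,\infty}$.
\item[-] If $\beta=\beta_*$ and $\zeta_0=0$, then $r=\infty$ and the space in \eqref{CI} is $B^0_{1,\infty}$, which contains the Dirac mass. Use Proposition \ref{propD}.\qedhere
\end{itemize}
\end{proof}

\section{Connection with some physical and biological models}\label{sec_mod}
Let $b$ be independent of time, smooth outside the origin and homogeneous of degree $-\sigma$, with $0<\sigma<d$. Then $b\in B^{d/p-\sigma}_{p,\infty}$ for every $p>d/\sigma$, without truncation. We apply Theorem \ref{thmW} with $\delta=0$ and $p$ close to $d/\sigma$. It gives strong well-posedness in short time as soon as
\[
\beta_0+\frac d{p_0'}>1+\sigma-\alpha,\qquad\text{or}\qquad\beta_0+\frac d{p_0'}=1+\sigma-\alpha\ \text{ and }\ q_0<\infty .
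\]
The same holds for a Dirac kernel in dimension one, with $\sigma=p=1$.

\smallskip
$\bullet$ For the \emph{Burgers equation} and the \emph{two dimensional vortex equation}, $\sigma=1$. The threshold for $\beta_0+d/p_0'$ is $2-\alpha$, and it is attained when $q_0<\infty$. In \cite{CJM2}, strong well-posedness required $\zeta_0>3-3\alpha/2$.

$\bullet$ For the \emph{parabolic-elliptic Keller--Segel model}, $\sigma=d-1$ and the threshold is $d-\alpha$. If $d>\alpha$, the SDE is therefore strongly well posed in short time for every initial density in the scaling critical space $L^{d/\alpha}$. Indeed, this space embeds in $B^0_{d/\alpha,q_0}$ with $q_0=\max(2,d/\alpha)$.

\appendix
\section{Estimates for the stable heat kernel}\label{app}
\begin{proof}[Proof of \eqref{HK}]
The first bound is clear for $\alpha=2$. For $\alpha<2$, split the L\'evy measure at $|z|=1$. The small jumps have a Schwartz characteristic function by \textbf{(UE)}. The large jumps have a finite first moment, because $\alpha>1$. So $p_1$ is the convolution of a Schwartz function with a law having a first moment, and the first bound follows.

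By scaling, $\|\Delta p_t\|_*\lesssim t^{-1/\alpha}$ for $t\ge1$. The norm $\|\cdot\|_*$ is submultiplicative under convolution. Take $\hat f_1\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ on the spectrum of $f$. Then $\|P_{t_0}f_1\|_*=\|\Delta p_{t_0}\star\Delta^{-1}f_1\|_*\le1/2$ for some $t_0$. The identity $P_{nt_0+u}f=P_uf\star(P_{t_0}f_1)^{\star n}$ gives the exponential decay.
\end{proof}

\begin{proof}[Proof of \eqref{Mod}]
Let $G_Mf=e^{-iMx_1}L(e^{iMx_1}f)+\psi(Me_1)f$. If $\alpha=2$, then $G_Mf=Lf+iM\partial_1f$. If $\alpha<2$ and $\nu$ is the L\'evy measure, then
\[
G_Mf=Lf+\int(e^{iMz_1}-1)\big(f(\cdot+z)-f\big)\nu(dz),\qquad\int\min(2,|Mz|)\,|z|\,\nu(dz)\lesssim|M|^{\alpha-1}.
\]
By Bernstein's inequality, $G_M$ is a bounded operator on the $L^1$ functions with spectrum in $\{|\xi|\le3\}$, with norm $\lesssim(1+|M|)^{\alpha-1}$. The left hand side of \eqref{Mod} is $\|e^{tG_M}f-f\|_1$, and the bound follows.
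\end{proof}

\end{document}
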